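# Hecke symmetries associated with the polynomial algebra in any number of indeterminates

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $V$ be a vector space of finite dimension $n$ over a field $F$. Let $P$ be the flip on $V\otimes V$, and let $\Lambda^2$ be the span of the tensors $x\wedge y=x\otimes y-y\otimes x$. A *Hecke symmetry* with parameter $q\ne0$ is an operator $R$ on $V\otimes V$ such that
$$R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23},\qquad (R-q)(R+1)=0.$$
Let $\mathcal H_q(V)$ be the set of those with $\operatorname{Im}(q-R)=\Lambda^2$. This condition says that the $R$-symmetric algebra $\mathbb S(V,R)$ is the polynomial algebra $\mathbb S(V)$. *Equivalence* means conjugacy under $GL(V)$.

### Previous results

Ewen and Ogievetsky [EO] classified quantum analogues of $GL(3)$ up to twisting. Skryabin [S1] determined $\mathcal H_q(V)$ for $n=3$ and $\operatorname{char}F\neq2$. Over an algebraically closed field he found two classes for each $q\ne1$ and six for $q=1$. He notes that his method does not extend to higher dimensions.

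Shishmarov and Skryabin [SS] reduced the case of twisted polynomial algebras to [S1], again for $n=3$. They asked whether this reduction holds for $n>3$.

For general $n$, examples include the Cremmer–Gervais matrix [CG]. Ogievetsky and Popov [OP] obtain it and its unitary limit from their "strict rime" ansatz. In [OP, §4.2] they also study the classical analogue of our condition among Belavin–Drinfeld $r$-matrices. I know of no earlier determination of $\mathcal H_q(V)$ for any $n\geq4$.

### New results

Given a basis $v_1,\dots,v_n$ and $t=(t_2,\dots,t_{n-1})\in F^{n-2}$, define $\rho_t$ by setting, for $i\ge j$,
$$\rho_t(v_i\otimes v_j)=\rho_t(v_j\otimes v_i)=v_i\otimes v_j+\sum_{s=1}^{\min(n-i,\,j-1)}\Big(\prod_{a=0}^{s-1}t_{j-a}t_{j-a+1}\cdots t_{i+a}\Big)\,v_{i+s}\wedge v_{j-s}.$$

**Theorem A.** *Let $F$ be any field, $n\ge2$ and $q\ne0,1$. Then $\mathcal H_q(V)$ consists exactly of the operators*
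$$R=P+(q-1)\rho_t,$$
*taken over all bases and all $t$. The ordered lines $Fv_1,\dots,Fv_n$ are determined by $R$. Two such operators are equivalent if and only if they have the same set $\{m:t_m\ne0\}$. Thus there are exactly $2^{n-2}$ equivalence classes.*

These operators are the Cremmer–Gervais operator and its degenerations under diagonal rescaling. What is new is that there are no others. No ansatz or deformation hypothesis is made, and $q=-1$ and characteristic 2 are allowed.

For an element $x$ of a commutative algebra $U$, write $x^{(1)}$ and $x^{(2)}$ for multiplication by $x$ in the two factors of $U\otimes U$. A *symmetric double Poisson algebra* is a commutative associative algebra $U$, possibly without unit, with a symmetric bilinear map $b=\{\,,\}:U\times U\to\Lambda^2U$ such that
$$\{xy,z\}=x^{(1)}\{y,z\}+y^{(2)}\{x,z\},\qquad b_{12}b_{23}+b_{23}b_{31}+b_{31}b_{12}=0.$$
These are Van den Bergh's Leibniz and Jacobi identities [VdB].

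**Theorem B.** *Let $\operatorname{char}F\ne2$ and $n\geq1$. Then $\mathcal H_1(V)$ consists exactly of the operators $P+r$, where $V=U\oplus Fe$, $U$ is a symmetric double Poisson algebra, $r$ kills $e\otimes V+V\otimes e$, and*
$$r(x\otimes y)=\{x,y\}+xy\wedge e\qquad(x,y\in U).$$

The Jacobi identity says precisely that $P+b\in\mathcal H_1(U)$, so this description is recursive in $n$. For a commutative associative algebra $C$ with zero bracket, denote the resulting $r$ by $r_C$.

**Theorem C.** *Let $F$ be algebraically closed of characteristic $\neq2$.*

1. *The operators $r_C$ and $r_{C'}$ are equivalent only if $C\cong C'$. For $n\ge6$, $\mathcal H_1(V)$ has infinitely many classes.*
2. *For $n=4$, $\mathcal H_1(V)$ has exactly 18 classes. Twelve are given by the $r_C$ with $\dim C=3$. The other six are listed in Section 6.*

**Corollary D.** *Let $R\in\mathcal H_q(V)$, where $q\ne1$ or $\operatorname{char}F\ne2$. Then $R-P$ solves the classical Yang–Baxter equation. Moreover, $P+\mu(R-P)\in\mathcal H_{1+\mu(q-1)}(V)$ whenever $1+\mu(q-1)\ne0$. So $R$ is a deformation of the flip, in every dimension.*

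The last theorem answers the question of [SS] whenever $[n]_q=1+q+\dots+q^{n-1}\neq0$.

**Theorem E.** *Let $n\geq 2$ and $\zeta\in GL(V)$. Let $R$ be a Hecke symmetry with $\operatorname{Im}(q-R)=(\zeta\otimes1)\Lambda^2$ and $[n]_q\ne0$. Then $R$ commutes with $\zeta\otimes\zeta$, and $(\zeta^{-1}\otimes1)R(\zeta\otimes1)\in\mathcal H_q(V)$.*

I do not classify $\mathcal H_1(V)$ in characteristic 2, and I do not treat the twisted problem when $[n]_q=0$.

The proofs reduce the cubic braid equation to a quadratic one, the weighted associative Yang–Baxter equation (see [OP]). We use its known correspondence with Rota–Baxter operators [GK, GG]. The irreducibility arguments in Lemmas 3.1 and 5.1 are related to the nonexistence of simple finite-dimensional double Lie algebras, proved in those two papers.

## 2. Reduction to quadratic equations

Over any field, $\Lambda^2$ is the common kernel of the forms $\xi\otimes\xi$ with $\xi\in V^*$. The space of alternating 3-tensors is $\Lambda^3=(V\otimes\Lambda^2)\cap(\Lambda^2\otimes V)$.

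Call $r\in\operatorname{End}(V\otimes V)$ *$\lambda$-admissible* if $rP=r$ and $\operatorname{Im}(r-\lambda)\subset\Lambda^2$. Then
$$r^2=\lambda r,\qquad Pr=\lambda(1+P)-r.\tag{2.1}$$
Write $r(x,y)=r(x\otimes y)$. Each $\xi\in V^*$ defines a commutative product on $V$:
$$xy=x\cdot_\xi y=(1\otimes\xi)r(x,y).$$
It satisfies $\xi(xy)=\lambda\xi(x)\xi(y)$. Call $r$ *associative* if all these products are associative. Put
$$J=r_{12}r_{23}-r_{13}r_{12}-(r_{23}-\lambda)r_{13},\qquad K_\xi(x,y,z)=(1\otimes\xi\otimes1)J(x\otimes y\otimes z).$$

**Lemma 2.1.** *For $\lambda$-admissible $r$,*
$$K_\xi(x,y,z)=x^{(1)}r(y,z)+y^{(2)}r(x,z)-r(xy,z)-\lambda\,xz\otimes y,\tag{2.2}$$
$$P_{13}J=-JP_{12},\qquad P_{23}J=-JP_{13}.\tag{2.3}$$
*Moreover, $r$ is associative if and only if $\operatorname{Im}J\subset\Lambda^3$. In that case $J(x\otimes y\otimes z)$ is symmetric in $x,y,z$.*

*Proof.* The first two terms of $J$ contribute $x^{(1)}r(y,z)-r(xy,z)$ to $K_\xi$. For the third, use
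$$-(\xi\otimes1)(r-\lambda)(y\otimes w)=(1\otimes\xi)(r-\lambda)(y\otimes w)=yw-\lambda\xi(w)y,$$
with $w$ the second factor of $r(x,z)$. This proves (2.2).

Apply $P$ to (2.2) and substitute (2.1). The terms containing $\lambda$ add up to $\lambda\,yz\otimes x$, so $PK_\xi(x,y,z)=-K_\xi(y,x,z)$. This is the first identity in (2.3). Since $rP=r$, the involution $T\mapsto P_{23}TP_{13}$ interchanges $r_{12}r_{23}$ and $r_{13}r_{12}$. It also negates $(r_{23}-\lambda)r_{13}$, which gives the second identity.

Finally, (2.2) gives $(1\otimes\xi)K_\xi(x,y,z)=x(yz)-(xy)z$. So associativity means $\operatorname{Im}J\subset V\otimes\Lambda^2$. The remaining assertions follow from (2.3). ∎

In particular, associativity is preserved by field extension.

**Proposition 2.2.** *Let $q\neq0$ and $\lambda=q-1$.*

1. *If $R\in\mathcal H_q(V)$, then $r=R-P$ is $\lambda$-admissible and associative, and $(q+1)J=0$.*
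2. *If $r$ is $\lambda$-admissible and $J=0$, then $R=P+r$ is a Hecke symmetry with $\operatorname{Im}(q-R)\subset\Lambda^2$. Equality holds if $q\ne-1$.*

*Proof.* Admissibility of $r=R-P$ says exactly that $\operatorname{Im}(q-R)\subset\Lambda^2$ and that $R=-1$ on $\Lambda^2$. These conditions hold on $\mathcal H_q(V)$, and they imply the Hecke relation.

For admissible $r$, (2.1) gives
$$J':=P_{23}JP_{23}=r_{23}r_{12}-r_{12}r_{13}-r_{13}(r_{23}-\lambda).$$
Hence
$$J-J'=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}],\tag{2.4}$$
$$Jr_{12}-r_{12}J'=r_{12}r_{13}r_{23}-r_{23}r_{13}r_{12}.$$
Since $R=(1+r)P$, adding these identities gives
$$(R_{12}R_{23}R_{12}-R_{23}R_{12}R_{23})P_{13}=J(1+r_{12})-(1+r_{12})J'.\tag{2.5}$$
This proves part 2.

Now let $R\in\mathcal H_q(V)$ and $Y=q-R$. As in [S1, §2], the braid equation reads
$$Y_{23}Y_{12}Y_{23}-qY_{23}=Y_{12}Y_{23}Y_{12}-qY_{12}.$$
Comparing the images of the two sides gives
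$$(Y_{23}Y_{12}-q)(V\otimes\Lambda^2)\subset\Lambda^3.\tag{2.6}$$
So $(\xi\otimes\xi\otimes1)(Y_{23}Y_{12}-q)(x\otimes y\otimes z)$ is symmetric in $y,z$. We have
$$(\xi\otimes1)Y(x\otimes y)=-(1\otimes\xi)Y(x\otimes y)=xy+\xi(x)y-q\xi(y)x\in\ker\xi.$$
Applying this twice shows that the symmetric expression equals
$$(xy)z+\xi(x)yz-q\big(\xi(y)xz+\xi(z)xy\big)-q\xi(x)\big(\xi(y)z+\xi(z)y\big)+q^2\xi(y)\xi(z)x.$$
Thus $(xy)z=(xz)y$, and $r$ is associative.

Lemma 2.1 now gives $J'=-J$, $Jr_{12}=\lambda J$ and $r_{12}J=0$. The right side of (2.5) is therefore $(q+1)J$. ∎

### The associated operator on matrices

Let $\mathsf M=\operatorname{End}V=V\otimes V^*$, with identity element $I$. Define $B:\mathsf M\to\mathsf M$ by $B(x\otimes\xi)v=x\cdot_\xi v$. For $X=x\otimes\xi$ and $Z=y\otimes\eta$, the three terms of $J$ give, in order,
$$(1\otimes\xi\otimes\eta)J(x\otimes y\otimes v)=\Big(B(X)B(Z)-B\big(B(X)Z\big)-B\big(X(B(Z)-\lambda Z)\big)\Big)v.\tag{2.7}$$
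So $J=0$ is the Rota–Baxter identity
$$B(X)B(Z)=B\big(B(X)Z+XB(Z)-\lambda XZ\big).\tag{2.8}$$
Also $\operatorname{tr}(B(X)Z)=(\eta\otimes\xi)r(x,y)$. Hence the adjoint $B^*$ for the trace form is the operator attached to $Pr$, and (2.1) gives
$$\operatorname{tr}(B(X)Z)+\operatorname{tr}(XB(Z))=\lambda\big(\operatorname{tr}(XZ)+\operatorname{tr}X\operatorname{tr}Z\big).\tag{2.9}$$

An *ideal* of $(V,r)$ is a $B(\mathsf M)$-invariant subspace $U$, that is, one with $r(U,V)\subset U\otimes V$. Since $(U\otimes V)\cap\Lambda^2=\Lambda^2U$, an ideal satisfies
$$r(u,v)-\lambda\,u\otimes v\in\Lambda^2U\qquad(u\in U,\ v\in V).\tag{2.10}$$
Thus $r$ induces admissible operators on $U$ and on $V/U$. Associativity and the condition $J=0$ are each inherited by both.

## 3. Degeneration to $\rho_0$

In this section $r$ is 1-admissible and associative. If $\operatorname{char}F=2$, we also assume $J=0$.

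**Lemma 3.1.** *If $F$ is algebraically closed and $n\ge2$, then $V$ has an ideal other than $0$ and $V$.*

*Proof.* Put $X\circ Z=XZ$ if $J=0$, and $X\circ Z=(XZ+ZX)/2$ otherwise. By Lemma 2.1, expression (2.7) is antisymmetric in $X,Z$. So in both cases
$$B(X)\circ B(Z)=B(X*Z),\qquad\text{where } X*Z=B(X)\circ Z+X\circ B(Z)-X\circ Z.\tag{3.1}$$
In particular, $\mathcal A=B(\mathsf M)$ is a $\circ$-subalgebra. We use the following fact.

$(*)$ *If a $\circ$-subalgebra of $\mathsf M$ acts irreducibly on $V$, then each of its nonzero ideals $\mathcal I$ contains $I$.*

In the associative case this follows from Burnside's theorem. In the Jordan case, $\mathcal IV$ is an invariant subspace, so $\mathcal IV=V$. A Jordan algebra of nilpotent matrices is strictly triangularizable [J1, Ch. II, §2], so no nonzero ideal is nil. A finite-dimensional Jordan algebra in characteristic $\neq2$ without nonzero nil ideals is a direct sum of simple unital ideals (Albert's theorem, [J2, Ch. V]). Hence $\mathcal I$ has an identity element $p$. Then $V=\mathcal IV\subset pV$, so $p=I$. This proves $(*)$.

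Suppose that $\mathcal A$ acts irreducibly. By (3.1), $\ker(B-1)$ is an ideal of $\mathcal A$, and
$$(B-1)X\circ(B-1)Z=(B-1)(X*Z).$$
If $\ker(B-1)=0$, then $\theta=B(B-1)^{-1}$ is a nonzero endomorphism of $(\mathsf M,\circ)$. By $(*)$ it is an automorphism, so it fixes $I$. This is impossible because $\theta-1=(B-1)^{-1}$ is injective.

Therefore $\ker(B-1)=\mathcal A$, that is, $B^2=B$. Now (2.9) gives $\operatorname{tr}(XZ)=\operatorname{tr}X\operatorname{tr}Z$ on $\mathcal A$. As $\dim\mathcal A>1$, its traceless elements form a nonzero ideal, so $\operatorname{tr}\mathcal A=0$. In the associative case this contradicts $\mathcal A=\mathsf M$.

In the Jordan case, $B^*$ is idempotent and $B^*(I)=0$, so $I\notin\mathcal A':=B^*(\mathsf M)$. The operator $Pr$ is 1-admissible. Its products $\xi(x)y+\xi(y)x-xy$ are associative, as direct expansion shows. By (2.7) applied to $Pr$, $\mathcal A'$ is a Jordan algebra.

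Choose an idempotent $p\in\mathcal A'$ of maximal rank, possibly zero, and put $f=I-p\ne0$. Choose $\xi$ and $x$ with $\xi f=\xi$ and $\xi(x)=1$. Then $X=fB^*(x\otimes\xi)f$ lies in $\mathcal A'$ and satisfies $\xi X=\xi$. So some polynomial in $X$ without constant term is a nonzero idempotent orthogonal to $p$. This contradicts maximality. ∎

For an indeterminate $h$, put
$$g(h)=(1-hB)^{-1}(I)=\sum_{m\ge0}h^mB^m(I)\in\mathsf M\otimes F(h).$$
This is the series used in Atkinson's factorization [A].

**Proposition 3.2.** *We have $J=0$, and $g(h)$ has eigenvalues $(1-h)^{-i}$, $1\le i\le n$.*

*Proof.* We may assume that $F$ is algebraically closed.

*Step 1.* We show by induction on $n$ that the Zariski closure of the orbit of $r$ contains
$$\rho_0:\ v_i\otimes v_j\mapsto v_{\max(i,j)}\otimes v_{\min(i,j)}.$$
This is clear for $n=1$. Otherwise take a proper nonzero ideal $U$ and a complement $U'$. Conjugate $r$ by the map equal to $1$ on $U'$ and to $\varepsilon$ on $U$. By (2.10) there is a limit at $\varepsilon=0$. It equals the induced operators on $U\otimes U$ and on $U'\otimes U'\cong(V/U)^{\otimes2}$, and it sends both $u\otimes u'$ and $u'\otimes u$ to $u\otimes u'$. This mixed part is invariant under $GL(U')\times GL(U)$, so induction applies to the other two parts.

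*Step 2.* For $\rho_0$, the operator $B$ acts on diagonal matrices by taking partial sums of the diagonal entries. So $g(h)=\operatorname{diag}((1-h)^{-i})$ in that case. The Taylor coefficients in $h$ of the characteristic polynomial of $g(h)$ are invariant polynomial functions of $r$. They are constant on the orbit closure, which proves the assertion about eigenvalues.

*Step 3.* For $\rho_0$, take $\xi$ with all $\xi(v_i)=1$, and $x=\sum c_iv_i$. Then $B(x\otimes\xi)$ is triangular with diagonal entries $c_1+\dots+c_i$, which can be made distinct. By Step 1, for $r$ also there is a nonempty open set of pairs $(x,\xi)$ for which $B(x\otimes\xi)$ has distinct eigenvalues.

Fix such a pair and a vector $z$. Put $c(a,b)=K_\xi(a,b,z)$ and $\delta(a)=r(a,z)-z\otimes a$. By (2.2),
$$c(a,b)=a^{(1)}\delta(b)-\delta(ab)+b^{(2)}\delta(a).$$
This is a Hochschild coboundary for the associative product $\cdot_\xi$, hence a cocycle. In particular,
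$$x^{(1)}c(y,x)-c(xy,x)+c(x,yx)-x^{(2)}c(x,y)=0.$$
Since $c$ is symmetric, $(x^{(1)}-x^{(2)})c(x,y)=0$. Thus $c(x,y)$ is a diagonal tensor in an eigenbasis of $B(x\otimes\xi)$. It is also alternating, so it is zero. By density $K_\xi(x,y,z)=0$ identically, so $J=0$. ∎

## 4. Proof of Theorem A

### The basis

Let $R\in\mathcal H_q(V)$ with $q\ne1$, and put $r=(R-P)/(q-1)$. By Proposition 2.2, $r$ satisfies the hypotheses of Section 3, since $q+1\ne0$ in characteristic 2. So (2.8) holds with $\lambda=1$.

Substituting $g=I+hB(g)$ and using (2.8), we obtain
$$(1-hB)\big(gB(X)\big)=(1-h)B(gX),\qquad(1-hB)\big(B(X)g\big)=(1-h)B(Xg).\tag{4.1}$$
Take $X=g(h')$ in the first identity, where $h'$ is a second indeterminate. Since $h'B(X)=X-I$, we get
$$\big(1-(h+h'-hh')B\big)\big(g(h)g(h')\big)=I.$$
So $g(h)$ and $g(h')$ commute. Both have distinct eigenvalues, so they have the same set of spectral projectors. These are defined over $F(h)\cap F(h')=F$. With $z=(1-h)^{-1}$, we obtain a basis $v_1,\dots,v_n$ of $V$ in which
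$$g=\operatorname{diag}(z,z^2,\dots,z^n).$$

### The coefficients

Write $r(v_i,v_j)=\sum r_{ij}^{kl}\,v_k\otimes v_l$, so that $r_{ij}^{kl}=r_{ji}^{kl}$. In matrix units, $B(E_{il})=\sum_{j,k}r_{ij}^{kl}E_{kj}$. The identities (4.1) say that
$$g\,B(g^{-1}X)=B(Xg^{-1})\,g=\widehat B(X),\qquad\text{where }\widehat B=\big(B+z(1-B)\big)^{-1}B.$$
For $X=E_{il}$, the first expression multiplies $r_{ij}^{kl}$ by $z^{k-i}$, and the second multiplies it by $z^{j-l}$. Hence $r_{ij}^{kl}=0$ unless $k+l=i+j$, and
$$\widehat B=\sum_dz^dB_d,\qquad B_d(E_{il})=r_{i,\,l+d}^{\,i+d,\,l}\,E_{i+d,\,l+d}.\tag{4.2}$$

An eigenvalue $\beta$ of $B$ makes $\beta/(\beta+z(1-\beta))$ a Laurent polynomial, so $\beta\in\{0,1\}$. (This is a case of a theorem of Gubarev [G].) Let $\mathsf M^0$ and $\mathsf M^1$ be the generalized eigenspaces. On $\mathsf M^0$, $\widehat B$ involves only negative powers of $z$. On $\mathsf M^1$ it equals $\sum_{d\ge0}z^d(1-B^{-1})^d$. So $B_0$ is the projector onto $\mathsf M^1$ along $\mathsf M^0$, and on $\mathsf M^1$ we have
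$$B_d=0\quad(d<0),\qquad B_d=B_1^{\,d}\quad(d\ge0).\tag{4.3}$$

Next, $B(g)=(g-I)/h=\sum_i(z+\dots+z^i)E_{ii}$, so $B(E_{ll})=\sum_{i\ge l}E_{ii}$. For $i\ge l$ this gives $r_{il}^{il}=r_{li}^{il}=1$. By (4.2), $E_{il}\in\mathsf M^1$ for $i\ge l$.

For $l<i<n$ write $B_1(E_{il})=b_{il}E_{i+1,l+1}$, and set $t_m=b_{m,m-1}$. By (4.2) and (4.3), for $l<i$ and $1\le d\le n-i$,
$$r_{i,\,l+d}^{\,i+d,\,l}=b_{il}\,b_{i+1,l+1}\cdots b_{i+d-1,\,l+d-1}.\tag{4.4}$$
Apply this with $(l+1,\,i-l)$ in place of $(i,d)$. Symmetry in the lower indices gives
$$b_{il}=r_{i,\,l+1}^{\,i+1,\,l}=r_{l+1,\,i}^{\,i+1,\,l}=t_{l+1}\cdots t_i.$$

Now let $i\ge j$. The tensor $r(v_i,v_j)-v_i\otimes v_j$ is alternating. So it suffices to know $r_{ij}^{kl}$ for $k>l$ and $k+l=i+j$. For these indices $l<i$. Put $s=k-i$. By (4.2)–(4.4), the coefficient is $0$ for $s<0$ and $1$ for $s=0$. For $s>0$ it is
$$\prod_{a=0}^{s-1}t_{j-s+1+a}\cdots t_{i+a}=\prod_{a=0}^{s-1}t_{j-a}\cdots t_{i+a}.$$
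The two products agree because their intervals of indices have the same left endpoints and the same right endpoints. Thus $r=\rho_t$.

### Equivalence

For any $\rho_t$, the defining formula gives $B(E_{ll})=\sum_{i\ge l}E_{ii}$. Hence $g=\operatorname{diag}(z^i)$, and the ordered lines $Fv_i$ are determined by $\rho_t$.

Replacing each $v_i$ by $a_iv_i$ preserves the form of $\rho_t$, by telescoping, and replaces $t_m$ by
$$t_m\,a_m^2/(a_{m-1}a_{m+1}).$$
These $n-2$ multipliers can be prescribed arbitrarily in $F^\times$, by solving for $a_3,\dots,a_n$ in turn. So the classes correspond to the supports of $t$.

### Existence

Each $\rho_t$ is 1-admissible. First take $F=\mathbb C$ and all $t_m=1$. Identify the dual basis of $V^*$ with the monomials $\sigma,\dots,\sigma^n$, and $V^*\otimes V^*$ with a space of polynomials in $\sigma,\tau$. The transpose of $\rho_t$ is then the Demazure operator
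$$\pi f=\frac{\sigma f(\sigma,\tau)-\tau f(\tau,\sigma)}{\sigma-\tau}.$$
If $\xi=(1-c\sigma)\eta$, then $\pi(\eta(\sigma)\xi(\tau))=\eta(\sigma)\eta(\tau)$. This says that $\eta$ is multiplicative for $\cdot_\xi$.

A generic $\xi$ is a multiple of $\sigma\prod_{i=1}^{n-1}(1-c_i\sigma)$, with distinct nonzero $c_i$. The multiplicative forms $\xi$ and $\xi/(1-c_i\sigma)$ then form a basis of $V^*$, so $(V,\cdot_\xi)\cong\mathbb C^n$. By density $\rho_t$ is associative, and $J=0$ by Proposition 3.2.

Rescaling the basis gives $J=0$ for all $t\in(\mathbb C^\times)^{n-2}$. The entries of $J$ lie in $\mathbb Z[t]$, so $J=0$ for every $t$ over every field. By Proposition 2.2, $R=P+(q-1)\rho_t$ is a Hecke symmetry. For $i>j$,
$$(q-R)(v_i\otimes v_j)\in v_i\wedge v_j+\operatorname{span}\{v_{i+s}\wedge v_{j-s}:s\ge1\}.$$
So $\operatorname{Im}(q-R)=\Lambda^2$, even for $q=-1$. ∎

## 5. Proofs of Theorem B and Corollary D

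Let $\operatorname{char}F\ne2$. By Proposition 2.2, $P+r\in\mathcal H_1(V)$ if and only if $r$ is 0-admissible and $J=0$. As $r_{31}=-r_{13}$, the equation $J=0$ is the Jacobi identity of Section 1. By (2.2) it is also equivalent to
$$r(xy,z)=x^{(1)}r(y,z)+y^{(2)}r(x,z)\quad\text{for all the products }\cdot_\xi.\tag{5.1}$$
Fix such an $r$.

**Lemma 5.1.** *If $F$ is algebraically closed, every nonzero ideal contains a vector $e\ne0$ with $r(e,V)=0$.*

*Proof.* For an ideal $W$, put $\operatorname{Ann}W=\{y:r(y,W)=0\}$. This is an ideal. Indeed, if $y\in\operatorname{Ann}W$ and $z\in W$, both terms on the right of (5.1) vanish, because $r(x,z)\in W\otimes W$.

We use induction on $n$. Let $U$ be a minimal nonzero ideal, and suppose that $N=\operatorname{Ann}U\ne V$. Then $0\neq r(U,V)\subset\Lambda^2U$, so $\dim U\ge2$.

We claim that $Q=V/N$ is irreducible under the algebra $\mathcal A=B(\mathsf M)$. If $U=V$, then $N=0$ and this is clear. Otherwise let $W$ be any proper ideal containing $U$. Induction, applied to $W$, gives $U\cap\operatorname{Ann}W\ne0$. By minimality $U\subset\operatorname{Ann}W$, that is, $W\subset N$. Thus $N$ is the largest proper ideal containing $U$, which proves the claim.

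Let $B_U(X)$ and $B_Q(X)$ be the operators induced by $B(X)$ on $U$ and $Q$. Both vanish at $x\otimes\xi$ if $x\in N$. Both also vanish there if $\xi(U)=0$. For $B_U$ this follows from (2.10). For $B_Q$, formula (5.1) with $z\in U$ then gives $x\cdot_\xi y\in N$. So $B_U$ and $B_Q$ factor through the natural map $\mathsf M\to\operatorname{Hom}(U,Q)$.

By Burnside's theorem $B_U$ maps onto $\operatorname{End}U$, so $\dim Q\ge\dim U\ge2$. Then $B_Q$ maps onto $\operatorname{End}Q$. Hence $\dim Q=\dim U$, and both maps are bijective on $\operatorname{Hom}(U,Q)$. The surjective homomorphisms $\mathcal A\to\operatorname{End}U$ and $\mathcal A\to\operatorname{End}Q$ therefore have the same kernel.

Choose $X$ with $B_U(X)=1$. Then also $B_Q(X)=1$. So $B(X)X+XB(X)$ and $2X$ have the same image in $\operatorname{Hom}(U,Q)$. Now (2.8) gives $1=B_U(X)^2=B_U(2X)=2$, a contradiction. ∎

*Proof of Theorem B.* The condition $r(e,V)=0$ is linear in $e$, so it has a nonzero solution over $F$ itself. Choose a complement $U$ to $Fe$. Any 0-admissible $r$ with $r(e,V)=0$ has the form
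$$r(x,y)=\{x,y\}+xy\wedge e\qquad(x,y\in U),$$
with a commutative product on $U$ and a symmetric bracket with values in $\Lambda^2U$. We must show that $J=0$ exactly when $U$ is a symmetric double Poisson algebra.

The operator $J$ kills tensors having $e$ as a factor. Let $\epsilon\in V^*$ satisfy $\epsilon(U)=0$ and $\epsilon(e)=1$. For $x,y,z\in U$, (2.2) gives
$$K_\epsilon(x,y,z)=\big(x^{(1)}\{y,z\}+y^{(2)}\{x,z\}-\{xy,z\}\big)+\big(x(yz)-(xy)z\big)\otimes e+e\otimes\big((xy)z-y(xz)\big).$$
So $K_\epsilon=0$ is equivalent to associativity together with the Leibniz identity. If $K_\epsilon=0$, then (2.3) shows that $J$ takes values in $U^{\otimes3}$. It then equals the Jacobi expression of the bracket. ∎

*Proof of Corollary D.* We have shown that $J=0$ for $r=R-P$. So (2.4) gives the classical Yang–Baxter equation. The assertion about $P+\mu r$ is trivial for $\mu=0$. Otherwise it follows from Theorem A if $q\ne1$, and from Proposition 2.2 if $q=1$. ∎

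## 6. Proof of Theorem C

### Part 1

Call a line $Fe$ *good* if $r(e,V)=0$ and $\operatorname{Im}r\subset V\wedge e$. A solution $r$ has the form $r_C$ exactly when it has a good line, and that line determines $C$ up to isomorphism.

If $Fe\ne Fe'$ are both good, then $\operatorname{Im}r\subset F(e\wedge e')$. Take an element of $SL(\langle e,e'\rangle)$ sending $e$ to $e'$, and extend it by the identity on a complement. It preserves $r$. So $r_C$ determines $C$.

Next let $V=V'\oplus V''$, with $\dim V''=3$ and $\dim V'=m\ge3$. Any surjection $S^2V'\to\Lambda^2V''$, extended by zero, is a solution, because each term of $J$ vanishes. Its image determines $V''$, and its kernel gives an arbitrary subspace of codimension 3 in $S^2(V/V'')$. Such subspaces form a variety of dimension
$$3\Big(\binom{m+1}2-3\Big)>m^2-1=\dim PGL_m.$$
So there are infinitely many classes.

### Part 2

A finite-dimensional commutative associative algebra is uniquely a product of a unital algebra and a nilpotent one. In dimensions $0,1,2,3$ there are $1,1,2,4$ nilpotent algebras. In dimension 3 they are the zero algebra, the algebra on one generator, and two algebras given by binary quadratic forms of ranks 1 and 2.

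Unital algebras are products of local ones, and a local algebra is obtained by adjoining a unit to a nilpotent one. So there are also $1,1,2,4$ unital algebras in these dimensions. This gives 5 algebras of dimension 2 and 12 of dimension 3.

The six further solutions are as follows. We use a basis $x,y,z,e$, write $[uv]=r(u,v)$, and omit zero values.

| Type | Nonzero values |
|---|---|
| 1 | $[xx]=x\wedge z,\quad [yy]=y\wedge e$ |
| 2 | $[xx]=x\wedge e+y\wedge z,\quad [xy]=y\wedge e$ |
| 3 | $[xx]=x\wedge y,\quad [xy]=x\wedge e,\quad [yy]=y\wedge e$ |
| 4 | those of type 3, and $[zz]=z\wedge e$ |
| 5 | $[xx]=x\wedge y$, and $[zu]=u\wedge e$ for $u=x,y,z$ |
| 6 | those of type 5, and $[xy]=x\wedge z,\quad [yy]=y\wedge z+x\wedge e$ |

We apply Theorem B, solving the Leibniz identity for each possible bracket on $U$. Two normalizations are available. Rescaling $e$ rescales the product. Changing the complement $U$ subtracts $(1\otimes\xi)\{u,v\}$ from $uv$, for any chosen $\xi\in U^*$.

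The zero bracket gives the $r_C$. By Theorem B, the only other bracket on a plane is $\{x,x\}=x\wedge a$, in a basis $x,a$.

**Case I: $\{u,v\}=\chi(u)\chi(v)\omega$, with $\chi\in U^*$, $\omega\in\Lambda^2U$ nonzero and $\dim U\le3$.**

Let $\Pi$ be the plane of $\omega$. Put $N=\ker\chi$ and choose $x$ with $\chi(x)=1$. The Leibniz identity reads
$$\chi(uv)\omega=\big(\chi(v)u^{(1)}+\chi(u)v^{(2)}\big)\omega.$$
It is equivalent to three conditions:

- $N$ is a subalgebra;
- each $u\in N$ acts on $\Pi$ as the scalar $\alpha(u)=\chi(ux)$;
- multiplication by $x$ preserves $\Pi$ and has trace $\chi(x^2)$ there.

Changing the complement alters $x^2$ by an arbitrary element of $\Pi$.

*(Ia) Suppose $\omega=x\wedge a$ with $a\in N$.* Then $x^2\in\Pi$, and we normalize $x^2=0$. Associativity makes $\alpha$ multiplicative on $N$.

If $\dim U=2$, then $\alpha=0$ gives an $r_C$, and $\alpha\ne0$ gives the formulas of type 3. So the nonzero brackets on a 3-dimensional space are those of (Ia), (Ib), II and III, in agreement with [S1].

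Now let $N=\langle a,b\rangle$ have dimension 2.

- If $\alpha(a)\ne0$, normalize $\alpha(a)=1$ and take $b\in\ker\alpha$. After scaling, $b^2=0$ or $b^2=b$. These are types 3 and 4.
- If $\alpha(a)=0$ but $\alpha\ne0$, choose $b$ idempotent with $\alpha(b)=1$. This is type 5.
- If $\alpha=0$, only $b^2$ can be nonzero. If $b^2\in Fa$, the line $Fa$ is good. Otherwise $b$ can be chosen idempotent, giving type 1.

*(Ib) Suppose $\Pi=N$.* The identity $\alpha(u)v=\alpha(v)u$ on $N$ gives $\alpha=0$ and $N^2=0$. Let $T$ be multiplication by $x$ on $N$, and normalize $x^2=(\operatorname{tr}T)x$. Associativity means $T^2=(\operatorname{tr}T)T$, that is, $\det T=0$.

If $T$ is nilpotent, any line between $\operatorname{Im}T$ and $\ker T$ is good. Otherwise we normalize the eigenvalues of $T$ to $1,0$ and obtain type 2.

This case also verifies that types 1–5 are solutions.

In the two remaining cases there are $d,a\in U$ with $\{u,d\}=u\wedge a$ for all $u$. The Leibniz identity for $\{uv,d\}$ gives $ua\otimes v=u\otimes va$. So multiplication by $a$ is a scalar $\alpha$.

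**Case II: $U=D\oplus Fa$ and $\{u,v\}=(u\star v)\wedge a$.** Here $(D,\star)$ is a 2-dimensional algebra with unit $d$, and $a\star U=0$.

For $u,v,w\in D$, the Leibniz identity reads
$$((uv)\star w)\wedge a=u(v\star w)\otimes a-a\otimes v(u\star w)+\alpha\big((u\star w)\otimes v-u\otimes(v\star w)\big).$$
Its component in $D\otimes D$, for $u=v=d$ and $w\notin Fd$, gives $\alpha=0$. What remains says that
$$u(v\star w)=v(u\star w)\equiv(uv)\star w\pmod{Fa}.$$
Taking $v=d$, and then $u=v=d$, gives $uw=c\star u\star w+\gamma(u\star w)a$ for some $c\in D$ and $\gamma\in D^*$. Changing the complement removes $\gamma$. Hence
$$r(u,v)=(u\star v)\wedge a+(c\star u\star v)\wedge e.$$
If $c\in Fd$, there is a good line. Otherwise $D=F\times F$ gives type 1, and $D=F[y]/(y^2)$ gives type 2, after a change of basis in $\langle a,e\rangle$.

**Case III: $U=\langle x,y,a\rangle$, with $\{x,x\}=x\wedge y$, $\{x,y\}=x\wedge a$ and $\{y,y\}=y\wedge a$.**

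Here $d=y$. Also $\{u,x\}=x\wedge Su$, where $S:x\mapsto y\mapsto a\mapsto0$. The Leibniz identity gives
$$x\wedge S(uv)=ux\otimes Sv-u(Sv)\otimes x+x\otimes v(Su)-Su\otimes vx.$$
Reducing both factors modulo $Fx$ shows that $ux\equiv\beta Su\pmod{Fx}$ for a scalar $\beta$. Changing the complement subtracts $\xi(Su)x-\xi(x)Su$ from $ux$, so we may assume $x^2=xy=0$. Putting $u=x$ and $v=y$ then gives $y^2=\alpha x$.

If $\alpha=0$, we get type 3. Otherwise normalize $\alpha=1$. Then $U=F[y]/(y^3)$, which gives type 6. This is a solution, because in $U\otimes U=F[\sigma,\tau]/(\sigma^3,\tau^3)$ the bracket of polynomials of degree at most 2 is
$$\{f_1,f_2\}=\big(f_1(\sigma)-f_1(\tau)\big)\,\frac{f_2(\sigma)-f_2(\tau)}{\sigma-\tau},$$
and $f\mapsto f(\sigma)-f(\tau)$ satisfies the Leibniz rule.

**Inequivalence.** In none of the six types does the image of $r$ lie in a space $V\wedge v$, so none is an $r_C$. Their ranks are $2,2,3,4,4,6$.

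In types 1 and 2, the kernel of $r$ on $S^2(V/\operatorname{Ann}V)$ is spanned by $xy$ and by $y^2$, respectively. These quadratic tensors have different ranks.

In types 4 and 5, $\operatorname{Ann}V=Fe$, and the preimage of $\operatorname{Ann}(V/Fe)$ is $\langle y,z,e\rangle$. On this subspace $r$ restricts to $r_C$, with $C=F\times F$ and $C=F[y]/(y^2)$, respectively.

So there are $12+6=18$ classes. ∎

## 7. Proof of Theorem E

We use [S2, Theorem 3.8], in the form applied in [SS, Lemma 2.5]. For a Hecke symmetry $R$, put $\Upsilon^{(m)}=\bigcap_i\operatorname{Im}(R_{i,i+1}-q)\subset V^{\otimes m}$. Suppose that $\dim\Upsilon^{(n)}=1$ and $\Upsilon^{(n+1)}=0$. Let $\psi$ be the operator for which
$$x_1\otimes\dots\otimes x_n\mapsto x_2\otimes\dots\otimes x_n\otimes\psi x_1$$
fixes $\Upsilon^{(n)}$ pointwise. The cited theorem says that $\psi\otimes\psi$ commutes with $R$.

In our case $\Upsilon^{(m)}$ is the image of the alternating tensors under $\zeta^{m-1}\otimes\dots\otimes\zeta\otimes1$. So $\psi$ is a scalar multiple of $\zeta^{-n}$, and $R$ commutes with $(\zeta\otimes\zeta)^n$.

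Put
$$Y^{(i)}=(\zeta^{i-1}\otimes\zeta^i)(q-R)(\zeta^{i-1}\otimes\zeta^i)^{-1}.$$
Each $Y^{(i)}$ has image $\Lambda^2$ and acts on it as $q+1$. Also $Y^{(n)}=Y^{(0)}$. Conjugating the braid equation by $\zeta^{i-1}\otimes\zeta^i\otimes\zeta^{i+1}$ gives the braid relation between $q-Y^{(i)}_{12}$ and $q-Y^{(i+1)}_{23}$. As in (2.6), it follows that
$$Y_{23}^{(i+1)}Y_{12}^{(i)}=q\quad\text{on }L=(V\otimes\Lambda^2)/\Lambda^3.\tag{7.1}$$

Let $c(x\otimes y\otimes z)=y\otimes z\otimes x$. The following identity is taken from the proof of [S1, Lemma 4.1]. For $Y=Y^{(i)}$ and $w=x\otimes(y\wedge z)$,
$$(Y_{12}+cY_{23}c)w=Y(x\wedge y)\otimes z-Y(x\wedge z)\otimes y\equiv-(q+1)\,cw\pmod{\Lambda^3}.$$
Let $a_i$ be the operator $-c^{-1}Y_{12}^{(i)}$ on $L$. The identity says that $-Y_{23}^{(i)}c=q+1-a_i$ on $L$. So (7.1) becomes
$$(q+1-a_{i+1})a_i=q.\tag{7.2}$$

Put $p_0=1$ and $p_{m+1}=a_mp_m$. By (7.2), $p_{m+2}=(q+1)p_{m+1}-qp_m$, so
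$$p_m=1+[m]_q(a_0-1).$$
Since $a_n=a_0$, we have $p_{n+1}=a_0p_n$. This reads
$$[n]_q\,(a_0-1)(a_0-q)=0.$$
As $[n]_q\neq0$, we get $(q+1-a_0)a_0=q$. Comparing with (7.2) gives $a_1=a_0$.

Therefore $\Delta=Y^{(1)}-Y^{(0)}$ satisfies
$$\Delta(x\otimes y)\otimes z-\Delta(x\otimes z)\otimes y\in\Lambda^3.$$
An alternating 3-tensor whose third factors lie in a plane is zero. Taking $y,z$ independent gives $\Delta=0$. Thus $R$ commutes with $\zeta\otimes\zeta$. The conjugated braid relation now shows that $q-Y^{(0)}\in\mathcal H_q(V)$. ∎
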